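\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\bOm}{\overline{\Omega}{}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of an injectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Ambro's generalization of the Esnault-Viehweg injectivity theorem
from classical Hodge symmetry, without mixed Hodge theory or logarithmic de
Rham complexes.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This note is about a {\em restriction problem}. Let $L$ be a Cartier divisor on
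a proper variety $X$. For which open subsets $U$ does every non-zero class in
$H^q(X,\cO_X(L))$ stay non-zero on $U$? If $U$ has this property and $D$ is an
effective Cartier divisor disjoint from $U$, then
$$
H^q(X,\cO_X(L))\to H^q(X,\cO_X(L+D))
$$
is injective. For $q=1$, this says that sections of $L+D$ extend from $D$ to $X$.

Results of this type go back to Tankeev~\cite{Tan71} and Koll\'ar~\cite{Kol86},
who assumed $L-K_X$ semiample. Esnault and Viehweg~\cite[Theorem 5.1]{EV92}
assumed instead that $L-K_X$ is $\Q$-linearly equivalent to a boundary with
normal crossings support, whose fractional part supports $D$.
Ambro~\cite[Theorem 2.3]{Amb14} allowed the components with coefficient $1$
as well:

\begin{thm}[Ambro]\label{main}
Let $X$ be a proper nonsingular variety over an algebraically closed field $k$
of characteristic zero. Let $\Sigma$ be a normal crossings divisor on $X$, with
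irreducible components $E_i$ and complement $U$. Suppose $L$ is a Cartier divisor
and $L\sim_\R K_X+\sum_i b_iE_i$, where $0<b_i\le 1$ for every $i$. Then
$$
H^q(X,\cO_X(L))\to H^q(U,\cO_U(L|_U))
$$
is injective for every $q$.
\end{thm}

Ambro's proof has three ingredients: Deligne's degeneration of the logarithmic
Hodge to de Rham spectral sequence~\cite{Del71}, the Atiyah-Hodge lemma, and the
computation of the higher direct images of logarithmic forms from a resolved
cyclic cover. Fujino~\cite{Fuj17} gave a dual proof, for simple normal
crossings. It uses the mixed Hodge structure on cohomology with compact support,
the Du Bois property of the cyclic cover, and the monodromy of its eigensheaves.
Liu, Rao and Wan~\cite{LRW19} obtained the case $L=K_X+\Sigma$ on K\"ahler
manifolds, by reproving Deligne's degeneration with Green operators on currents
and iterated residues. Related analytic results rest on Hodge theory for conic
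metrics~\cite{CP23,Cao26}, or on $L^2$ methods~\cite{CCM23,QSZ26}.

We prove Theorem~\ref{main} in full without these tools. From Hodge theory we
need one classical fact, in which no divisor appears: {\em on a compact K\"ahler
manifold, antiholomorphic forms are closed, and each Dolbeault class of type
$(0,q)$ contains exactly one of them}. The proof has two steps.

First, although harmonic forms in general do not restrict to harmonic forms on
submanifolds, antiholomorphic forms do restrict to antiholomorphic forms. So they
lift Dolbeault classes to de Rham classes on all strata of a simple normal
crossings divisor $S\subset Y$ at once, compatibly at the level of forms. It
follows that each class in $H^m(Y,\cO_Y(-S))$ has a representative which vanishes
near $S$.

Second, we pull back the Serre duality pairing by a single generically finite
morphism $Y\to X$. This disposes together of fractional coefficients, of
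non-simple crossings and of non-projective $X$. The pairing is just multiplied by
the degree, so no direct images or singularities of the cover have to be studied.

Much of this outline is due to others. The idea of deriving injectivity from a
surjection of topological onto coherent cohomology is
Koll\'ar's~\cite[Chapter 9]{Kol95}. The surjection in Theorem~\ref{supp} is a
known consequence of Deligne's theory, and Fujino~\cite[1.7]{Fuj17} combined it
with Serre duality to obtain the case $L=K_X+\Sigma$. His argument is the closest
to ours. The double complex of forms on the strata is
standard~\cite[Section 4]{GS75}. So are the passage to rational
coefficients~\cite{Amb14}, the extraction of roots~\cite{EV92}, and the use of
the degree to compare cohomology groups~\cite{Wel74}. A reduction to reduced
simple normal crossings boundaries, by a sequence of covers and resolutions,
appears in Murayama~\cite[Section 8.4]{Mur24}. Our contribution is the direct
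proof of Theorem~\ref{supp} by antiholomorphic forms, for which we know no
earlier reference, and the one-step form of the reduction.

The note is organized as follows. Section 1 states the classical theorems that
we quote, and proves two local lemmas. Section 2 contains the proof of
Theorem~\ref{main} and its usual consequences. Section 3 records a question.

\section{Preliminaries}

\subsection{Conventions}

A reduced divisor on a nonsingular variety has {\em normal crossings} if it is
\'etale locally a union of coordinate hyperplanes. The crossings are {\em simple}
if moreover its irreducible components are nonsingular. We write $D\sim_\R D'$ if
$D-D'$ is a real linear combination of principal divisors $(f)$.

On a complex manifold $Z$, sheaves and cohomology are taken in the classical
topology. We denote by $A^q(Z)$ the smooth complex $q$-forms, by $A^{0,q}(Z)$
those of type $(0,q)$, and by $\bOm^q(Z)$ the {\em antiholomorphic} ones, that is
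the conjugates of holomorphic $q$-forms. For a holomorphic line bundle $\cL$, the
Dolbeault complex $(A^{0,\bullet}(Z,\cL),\dbar)$ computes $H^\bullet(Z,\cL)$.
Forms of negative degree are zero. If $n=\dim Z$, we identify $(0,q)$-forms with
values in $\Omega^n_Z$ with $(n,q)$-forms.

\subsection{Classical theorems}

Besides the Poincar\'e and Dolbeault lemmas and Stokes' formula, we quote the
following four results.

\begin{itemize}
\item[(H)] {\em Hodge symmetry}~\cite[Chapter 0, Section 7]{GH78}. If $Z$ is a
compact K\"ahler manifold, the forms in $\bOm^q(Z)$ are $d$-closed, and
$\bOm^q(Z)\to H^q(A^{0,\bullet}(Z),\dbar)$ is bijective.

\item[(S)] {\em Serre duality}~\cite{Ser55}. Let $Z$ be a compact complex
manifold of dimension $n$. A $\dbar$-closed form $u\in A^{0,q}(Z,\cL)$ is
$\dbar$-exact if and only if $\int_Z u\wedge\alpha=0$ for every $\dbar$-closed
$\alpha\in A^{0,n-q}(Z,\Omega^n_Z\otimes\cL^{-1})$.

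\item[(G)] {\em GAGA}~\cite[Expos\'e XII, Section 4]{SGA1}. For a coherent sheaf
on a proper complex variety, the natural map from algebraic to analytic
cohomology is bijective.

\item[(R)] {\em Chow's lemma and resolution}~\cite{Hir64}. If $D$ is a Cartier
divisor on an irreducible proper complex variety $X'$, there is a birational
morphism $\mu\colon Y\to X'$ such that $Y$ is nonsingular and projective, and the
support of $\mu^*D$ has simple normal crossings.
\end{itemize}

\subsection{Strata of a simple normal crossings divisor}\label{strata}

Let $S=S_1+\cdots+S_l$ be a simple normal crossings divisor on a complex manifold
$Y$. Let $j\colon V\to Y$ be the inclusion of its complement, and $j_!$ the
extension by zero. For $I\subseteq\{1,\ldots,l\}$ set $S_I=\bigcap_{i\in I}S_i$,
with $S_\emptyset=Y$. Define
$$
Y_p=\bigsqcup_{|I|=p}S_I\qquad (0\le p\le l).
$$
We identify sheaves on the closed submanifolds $S_I$ with their direct images on
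$Y$. Functions and forms on the $Y_p$ make up complexes, with differential
$$
(\delta\omega)_{i_0\ldots i_p}=\sum_{s=0}^p(-1)^s\,
\omega_{i_0\ldots\widehat{i_s}\ldots i_p}|_{S_{i_0}\cap\cdots\cap S_{i_p}}
\qquad(i_0<\cdots<i_p).
$$

\begin{lem}\label{res}
The following sequences of sheaves on $Y$ are exact:
\begin{gather*}
0\to j_!\C_V\to\C_{Y_0}\to\C_{Y_1}\to\cdots\to\C_{Y_l}\to 0,\\
0\to\cO_Y(-S)\to\cO_{Y_0}\to\cO_{Y_1}\to\cdots\to\cO_{Y_l}\to 0.
\end{gather*}
\end{lem}

\begin{proof}
Fix $P\in Y$. After renumbering, the components through $P$ are $S_i=(w_i=0)$ for
$1\le i\le e$, where $w_1,\ldots,w_n$ are coordinates centered at $P$. For
$J\subseteq\{1,\ldots,e\}$, let $K(J)$ be the complex with one copy of $\C$ in
degree $|I|$ for each $I\subseteq J$, and with differential $\delta$. Then
$K(\emptyset)=\C$. For $J\ne\emptyset$, $K(J)$ is the augmented cochain complex
of a simplex, so it is acyclic. The stalk of $\C_{Y_\bullet}$ at $P$ is
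$K(\{1,\ldots,e\})$, which gives the first sequence.

Sort the monomials of a convergent power series according to the set $J$ of those
$i\le e$ for which $w_i$ does not occur. This gives $\cO_{Y,P}=\bigoplus_J R_J$,
and restriction to $S_I$ is the projection onto $\bigoplus_{J\supseteq I}R_J$.
So the stalk of $\cO_{Y_\bullet}$ is $\bigoplus_J R_J\otimes_\C K(J)$. Its only
cohomology is $R_\emptyset=w_1\cdots w_e\,\cO_{Y,P}$, in degree zero.
\end{proof}

\subsection{Top forms with simple poles}

\begin{lem}\label{pull}
Let $\pi\colon Y\to X$ be a morphism of nonsingular complex varieties of
dimension $n$. Let $\Sigma\subset X$ and $S\subset Y$ be normal crossings
divisors, with $S=\pi^{-1}(\Sigma)$ as sets. Then local sections of
$\Omega^n_X(\Sigma)$ pull back to local sections of $\Omega^n_Y(S)$.
\end{lem}

\begin{proof}
In local analytic coordinates, $\Sigma=(z_1\cdots z_c=0)$ and
$S=(w_1\cdots w_e=0)$. For $i\le c$, the function $\pi^*z_i$ has no zeros outside
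$S$, so it is a unit times a monomial in $w_1,\ldots,w_e$. Therefore each of the
forms $\frac{dz_1}{z_1},\ldots,\frac{dz_c}{z_c},dz_{c+1},\ldots,dz_n$ pulls back
to an $\cO_Y$-linear combination of
$\frac{dw_1}{w_1},\ldots,\frac{dw_e}{w_e},dw_{e+1},\ldots,dw_n$. Now take the
wedge product.
\end{proof}

\section{Injectivity for the complement of a divisor}

In the first two statements, $Y$ is a compact K\"ahler manifold of dimension $n$,
$S$ is a simple normal crossings divisor on $Y$, and $V=Y\setminus S$. We keep
the notation of paragraph~\ref{strata}.

\begin{thm}\label{supp}
The inclusion $j_!\C_V\subset\cO_Y(-S)$ induces surjections
$$
H^m(Y,j_!\C_V)\to H^m(Y,\cO_Y(-S))\qquad(m\ge 0).
$$
In particular, every class in $H^m(Y,\cO_Y(-S))$ has a Dolbeault representative
with compact support in $V$.
\end{thm}

\begin{proof}
Consider the maps
$$
\bOm^q(Y_p)\overset{\iota}{\longrightarrow}A^q(Y_p)
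\overset{\rho}{\longrightarrow}A^{0,q}(Y_p),
$$
where $\iota$ is the inclusion and $\rho$ takes the component of type $(0,q)$.
We regard the three terms as double complexes. The differential in $p$ is
$\delta$, and the differentials in $q$ are $0$, $d$ and $\dbar$, respectively.
Restriction to a complex submanifold preserves types and antiholomorphic forms,
so $\delta$ is defined on each term and commutes with $\iota$ and $\rho$. We have
$\rho d=\dbar\rho$. Since each $Y_p$ is compact K\"ahler, $d\iota=0$ by (H).
Thus $\iota$ and $\rho$ are morphisms of bounded double complexes.

By (H) again, $\rho\iota$ is a quasi-isomorphism for each fixed $p$. Hence it is
a quasi-isomorphism of total complexes. Therefore $\rho$ is surjective on total
cohomology.

The sheaves of smooth forms on $Y_p$ are modules over the smooth functions on
$Y$, so they are fine. By Lemma~\ref{res} and the Poincar\'e and Dolbeault
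lemmas, the second and third total complexes are the global sections of fine
resolutions of $j_!\C_V$ and $\cO_Y(-S)$. The map $\rho$ is defined on these
resolutions and is the identity for $p=q=0$, so it extends the inclusion
$j_!\C_V\subset\cO_Y(-S)$. This proves the first claim.

The inclusion factors through $j_!\cO_V$, so $H^m(Y,j_!\cO_V)\to
H^m(Y,\cO_Y(-S))$ is surjective too. Inside the Dolbeault resolution of the line
bundle $\cO_Y(-S)$, the forms which vanish near $S$ make up a fine resolution of
$j_!\cO_V$. The second claim follows.
\end{proof}

\begin{cor}\label{red}
Let $u\in A^{0,q}(Y,\Omega^n_Y(S))$ and $\alpha\in A^{0,n-q}(Y,\cO_Y(-S))$ be
$\dbar$-closed. If $u|_V$ is $\dbar$-exact, then $\int_Y u\wedge\alpha=0$.
\end{cor}

\begin{proof}
Write $u|_V=\dbar v$. By Theorem~\ref{supp}, $\alpha=\gamma+\dbar\beta$, where
$\gamma$ is $\dbar$-closed with compact support in $V$, and
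$\beta\in A^{0,n-q-1}(Y,\cO_Y(-S))$. Extend $v\wedge\gamma$ by zero to $Y$. Then
$$
\eta=v\wedge\gamma+(-1)^q\,u\wedge\beta\in A^{0,n-1}(Y,\Omega^n_Y)
$$
is smooth on all of $Y$, and $\dbar\eta=u\wedge\alpha$. Since $d=\dbar$ on forms
of type $(n,n-1)$, the integral vanishes by Stokes' formula.
\end{proof}

By (S), Corollary~\ref{red} says that $H^q(Y,\Omega^n_Y(S))\to H^q(V,\Omega^n_V)$
is injective. The general case follows from this one.

\begin{proof}[Proof of Theorem~\ref{main}]
We may suppose $X$ is irreducible, of dimension $n$. Set $B=\sum_i b_iE_i$ and
$F=L-K_X$, so that $\cO_X(L)\simeq\Omega^n_X(F)$.

{\em Step 1: rational coefficients, and $k=\C$.} By assumption,
$F-B=\sum_t r_t(f_t)$ for finitely many $r_t\in\R$ and $f_t\in k(X)^\times$. With
the $f_t$ fixed, this is a finite system of linear equations in the $b_i$ and
$r_t$, with integer coefficients. Add to it those equations $b_i=1$ which hold.
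The rational solutions are dense in the real ones, and the remaining conditions
$0<b_i<1$ are open. So we may suppose all $b_i$ and $r_t$ are rational. Then
$$
r(F-B)=(\varphi)
$$
for some integer $r\ge 1$ and some $\varphi\in k(X)^\times$.

All the data, including finitely many \'etale charts for $\Sigma$, are defined
over an algebraically closed subfield of $k$ of finite transcendence degree over
$\Q$. Such a field embeds in $\C$. The restriction map commutes with extension of
the ground field, so we may suppose $k=\C$. A class which vanishes on $U$ also
vanishes in the analytic cohomology of $U$. By (G), it is therefore enough to
prove injectivity for analytic cohomology.

{\em Step 2: a generically finite cover.} Let $\psi$ be an $r$-th root of
$\varphi$ in an algebraic closure of $\C(X)$. Normalize $X$ in $\C(X)(\psi)$, and
apply (R) to the pullback of $\Sigma$. We obtain a generically finite surjective
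morphism $\pi\colon Y\to X$, such that $Y$ is nonsingular and projective,
$S=\pi^{-1}(\Sigma)_{\mathrm{red}}$ has simple normal crossings, and
$$
(\psi)=\pi^*F-\pi^*B.
$$
This equality shows that $\pi^*B$ has integer coefficients. Since $0<b_i\le 1$
for all $i$, we deduce
\begin{equation}\label{ineq}
S\le\pi^*B\le\pi^*\Sigma.
\end{equation}
We claim that there are homomorphisms of line bundles
\begin{align*}
\pi^*\cO_X(-F)&\to\cO_Y(-S), & g&\mapsto\psi^{-1}\pi^*g,\\
\pi^*(\Omega^n_X(F))&\to\Omega^n_Y(S), & \omega&\mapsto\psi\,\pi^*\omega.
\end{align*}
Indeed, if $(g)\ge F$ on an open set, then $(\psi^{-1}\pi^*g)\ge\pi^*B\ge S$ on
its preimage. For the second map, write locally $\omega=f\omega_0$, with
$\omega_0$ a generator of $\Omega^n_X(\Sigma)$ and $(f)\ge\Sigma-F$. Then
$(\psi\,\pi^*f)\ge\pi^*\Sigma-\pi^*B\ge 0$, and $\pi^*\omega_0$ is a section of
$\Omega^n_Y(S)$ by Lemma~\ref{pull}.

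Both maps are holomorphic. So they induce maps on $(0,\bullet)$-forms with values
in these bundles, which commute with $\dbar$ and with restriction to open subsets.

{\em Step 3: the pairing.} Let $u\in A^{0,q}(X,\Omega^n_X(F))$ be $\dbar$-closed,
and $\dbar$-exact on $U$. Let $\alpha\in A^{0,n-q}(X,\cO_X(-F))$ be any
$\dbar$-closed form. By Step 2, the forms
$$
u'=\psi\,\pi^*u\in A^{0,q}(Y,\Omega^n_Y(S)),\qquad
\alpha'=\psi^{-1}\pi^*\alpha\in A^{0,n-q}(Y,\cO_Y(-S))
$$
are $\dbar$-closed, and $u'$ is $\dbar$-exact on $\pi^{-1}(U)=Y\setminus S$. The
factors $\psi$ and $\psi^{-1}$ cancel in $u'\wedge\alpha'$, which is thus the
usual pullback of the smooth $(n,n)$-form $u\wedge\alpha$. Outside sets of measure
zero, $\pi$ is an unramified covering with $\deg\pi$ sheets. Hence
$$
\deg\pi\cdot\int_X u\wedge\alpha=\int_Y u'\wedge\alpha'=0,
$$
by Corollary~\ref{red}. By (S), $u$ is $\dbar$-exact on $X$.
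\end{proof}

\begin{rem}
After Step 1, the hypothesis on the coefficients enters only
through~\eqref{ineq}. The condition $b_i>0$ makes $\alpha'$ vanish along $S$, and
the condition $b_i\le 1$ keeps the poles of $u'$ simple. Components with $b_i=1$
and with $b_i<1$ are treated alike.
\end{rem}

\begin{rem}
No growth condition was imposed on the primitive of $u|_U$. So over $\C$, the
proof shows that $H^q(X,\cO_X(L))$ injects even into the analytic cohomology
of $U$.
\end{rem}

\subsection{Applications}

We recall two consequences of the theorem, both from~\cite{Amb14}.

\begin{cor}
Keep the assumptions of Theorem~\ref{main}.
\begin{itemize}
\item[1)] If $D$ is an effective divisor with support in $\Sigma$, then
$H^q(X,\cO_X(L))\to H^q(X,\cO_X(L+D))$ is injective for every $q$.
\item[2)] If some affine open subset $U'\subseteq X$ contains $U$, then
$H^q(X,\cO_X(L))=0$ for $q>0$.
\end{itemize}
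\end{cor}

\begin{proof}
The injective map of Theorem~\ref{main} factors through $H^q(X,\cO_X(L+D))$ in
the first case, and through $H^q(U',\cO_{U'}(L|_{U'}))=0$ in the second.
\end{proof}

\section{Questions}

Our argument is transcendental, since the map $\iota$ comes from complex
conjugation. The algebraic approach of~\cite{EV92} goes through the degeneration
of a logarithmic Hodge to de Rham spectral sequence, proved by reduction
modulo $p$.

\begin{question}
Is there an algebraic proof of Theorem~\ref{main} which, like the one above, uses
only a statement about the structure sheaves of nonsingular projective varieties?
\end{question}

\end{document}
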